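\documentclass[reqno, twoside, a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\strat}{\mathrm{strat}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
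\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Stratified and \'etale fundamental groups]{The stratified fundamental group is not a functor of the \'etale fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Kindler, regular singular stratified bundles with finite monodromy in characteristic $p$ correspond to representations of the tame fundamental group. We show that this correspondence has no functorial extension to infinite monodromy, even for projective curves. We construct two coverings of a smooth projective curve $C$ whose \'etale fundamental groups are isomorphic over that of $C$, and a stratified bundle on $C$ whose two pullbacks have different cohomology. For $p$ odd we also show that the analogue of Malcev's theorem fails for regular singular bundles: there is one on $\P^1\setminus\{0,1,\infty\}$ which, together with its local monodromy, cannot be approximated by tame coverings.
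\end{abstract}
\maketitle

\section{Introduction}
On a smooth complex variety, finite coverings govern all regular singular connections, whether or not their monodromy is finite. Such a connection is a representation of a finitely generated group \cite{Del}, and by the theorems of Malcev \cite{Mal} and Grothendieck \cite{Gro} it can be studied through the finite quotients of that group. In this article we show that this principle breaks down in positive characteristic.

Let $k$ be an algebraically closed field of characteristic $p>0$ and $X$ a smooth, connected, pointed $k$-variety. A \emph{stratified bundle} on $X$ is an $\OO_X$-coherent $\mathscr{D}_{X/k}$-module. Kindler \cite{Kin} defined the Tannakian category of regular singular stratified bundles. We write $\pi_1^{\rs}(X)$ for its group scheme, or $\pi_1^{\strat}(X)$ if $X$ is projective. He proved that the objects with finite monodromy are the continuous $k$-representations of $\pi_1^{\tame}(X)$ \cite[Cor.~1.2]{Kin}.

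Since Gieseker's paper \cite{Gie}, the guiding question has been how far the fundamental group governs the remaining objects; see \cite{Esn, Kin2}. For projective varieties there are strong positive results. Esnault and Mehta \cite{EM} proved that $\pi_1^{\strat}(X)$ is trivial if $\pi_1^{\et}(X)$ is, and this was extended in \cite{ESu, ESr}. By work of Sun--Zhang \cite{SZ} and Langer \cite{Lan}, a surjective morphism of smooth projective varieties which is an isomorphism on $\pi_1^{\et}$ is an isomorphism on $\pi_1^{\strat}$. Our main result goes in the other direction.

\begin{Theorem}\label{thm:main}
Assume that $k$ has transcendence degree at least $2$ over $\F_p$. There are finite separable morphisms $f:Y\to C$ and $f':Y'\to C$ of pointed, smooth, connected, projective $k$-curves, and a stratified bundle $\mathcal{E}$ on $C$, such that:
\begin{enumerate}
\item There is an isomorphism $\pi_1^{\et}(Y)\cong\pi_1^{\et}(Y')$ commuting with the homomorphisms to $\pi_1^{\et}(C)$.
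\item In the categories of stratified bundles,
\[\dim_k\Ext^1(\OO_Y,f^*\mathcal{E})<\dim_k\Ext^1(\OO_{Y'},f'^*\mathcal{E}).\]
\end{enumerate}
\end{Theorem}

Over $\C$, condition (a) forces equality in (b). Indeed, after a change of coefficients the local system becomes $\ell$-adic, and both sides become continuous cohomology groups of the same profinite group.

\begin{Corollary}\label{cor:nofunctor}
For such $k$, there is no functor $\mathcal{R}$ from profinite groups to affine $k$-group schemes such that $\pi_1^{\strat}\cong\mathcal{R}\circ\pi_1^{\et}$ as functors on pointed, smooth, connected, projective curves. A fortiori, $\pi_1^{\rs}$ does not factor through $\pi_1^{\tame}$.
\end{Corollary}

By Kindler's theorem, the maximal pro-\'etale quotient of $\pi_1^{\rs}$ does factor in this way.

Our second result concerns ramification. Malcev's argument approximates a complex monodromy representation by its reductions modulo primes. These respect the local monodromy groups, and they detect every nontrivial character. In \cite{EM} their role is played by Frobenius periodic bundles. For a regular singular stratified bundle with monodromy group $G$, the corresponding notion is that of a \emph{tame specialization}. This is a continuous homomorphism $\pi_1^{\tame}(X)\to G(k)$ which lifts the canonical map to $G/G^\circ$ and sends the inertia groups into conjugates of the local monodromy groups (Definition \ref{def:spec}).

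\begin{Theorem}\label{thm:malcev}
Assume that $p\neq2$ and $k\neq\Fbar$. There is a regular singular stratified bundle on $\P^1_k\setminus\{0,1,\infty\}$, with monodromy group $G$, and a surjective character $\chi:G\to\mathbb{G}_m$ which is trivial on the image of every tame specialization.
\end{Theorem}

Here is an outline. Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:digits} we describe regular singular bundles on a punctured line whose exponents have small $q$-adic digits. Each digit acts on a configuration of subspaces of a vector space by an operation of linear algebra, and a bundle amounts to an infinite backward orbit. In Section \ref{sec:recursion} we choose periodic digits which carry out a polynomial recursion. In Section \ref{sec:main} the backward orbit of this recursion makes a Hasse--Witt matrix on $Y$ singular at the times $1,p,p^2,\dots$, while the corresponding matrix on a Galois conjugate $Y'$ is never singular. This proves Theorem \ref{thm:main}. In Section \ref{sec:malcev} we use the digits to run two counters which exclude periodicity, and deduce Theorem \ref{thm:malcev}.

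Several ingredients have antecedents. The operations of Section \ref{sec:digits} are Hecke modifications, and are an explicit form of the Frobenius pullback of parabolic bundles, for which see \cite{Wak}. Evaluating polynomials by products of elementary $3\times3$ matrices is the device of Ben-Or and Cleve \cite{BC}. The recursion we use is a variant of Lech's example \cite{Lec}. Lemma \ref{lem:triangle} is a relative of the triangle inequalities in Han's theorem on syzygy gaps, see \cite{Mon}.

We close with a remark on the scope of the results. The isomorphism in Theorem \ref{thm:main} comes from an automorphism of $k$. So we do not decide whether the surjectivity hypothesis can be removed from the theorem of Sun--Zhang and Langer. Both constructions use transcendental elements of $k$, and we make no claim for $k=\Fbar$.

\vspace{.3cm}
\noindent\emph{Notation:} Curves are smooth and connected. The letter $q$ denotes a power of $p$, and $z$ is the coordinate on $\P^1$. When a point $s\in k$ is fixed, $t=z-s$. We put $z_m=z^{q^m}$ and $t_m=t^{q^m}$. If $V=P\oplus P'$, then $1_P$ and $1_{P'}$ are the two projectors.

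\section{Stratified Bundles on Curves}\label{sec:prelim}
Let $X$ be a curve. Write $X_m$ for the $k$-curve with the same underlying space and structure sheaf $\OO_m=\OO_X^{q^m}$. If $E$ is a stratified bundle on $X$, let $E_m\subseteq E$ be the sheaf of sections killed by all differential operators of order $<q^m$ which kill $1$. By Katz's theorem \cite[Thm.~1.3]{Gie}, $E_m$ is a vector bundle on $X_m$ and $\OO_m\otimes_{\OO_{m+1}}E_{m+1}=E_m$, and every such sequence of vector bundles comes from a stratified bundle.

\begin{Lemma}[cf.~\cite{dS}]\label{lem:ext}
If $X$ is projective, then $\Ext^1(\OO_X,E)=\varprojlim_m H^1(X_m,E_m)$.
\end{Lemma}
\begin{proof}
An extension $E'$ gives a compatible sequence of classes $[E'_m]$, and every compatible sequence arises in this way by Katz's theorem. If all the classes vanish, the splittings of the $E'_m$ form a decreasing sequence of nonempty affine spaces of finite dimension. A point of their intersection splits $E'$.
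\end{proof}

Now let $X=\P^1\setminus S$ with $S\subseteq k$ finite, and put $\delta^{(j)}=t^j\partial_t^{(j)}$. A stratified bundle $E$ of rank $r$ is regular singular if and only if, for each $s\in S$, the module $E\otimes k((t))$ has a basis $e_{s,1},\dots,e_{s,r}$ with
\begin{equation}\label{eq:local}
\delta^{(j)}e_{s,i}=\binom{\alpha_{s,i}}{j}e_{s,i}\qquad(j\geq0)
\end{equation}
for some $\alpha_{s,i}\in\Z_p$; see \cite[\S3]{Gie} and \cite[\S6]{MvdP}. The classes of the $\alpha_{s,i}$ in $\Z_p/\Z$ are the \emph{exponents} at $s$, and their representatives can be chosen freely. The bundle extends across $s$ if and only if its exponents at $s$ vanish \cite[Cor.~5.4]{Kin}.

Fix such bases. They span an extension $\Lambda$ of $E$ to a vector bundle on $\P^1$. Given integers $n_{s,i}\equiv\alpha_{s,i}\bmod q^m$, the elements $t^{-n_{s,i}}e_{s,i}$ form a basis of $E_m\otimes k((t_m))$, so they span an extension $\Lambda_m(n)$ of $E_m$ to $\P^1_m$. Pulling back to $\P^1$ gives
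\begin{equation}\label{eq:degree}
q^m\deg\Lambda_m(n)=\deg\Lambda+\sum_{s,i}n_{s,i}.
\end{equation}
The degrees of the line subbundles of $\Lambda$ are bounded by a constant $B$. Measuring orders of vanishing in $\Lambda$, we get
\begin{equation}\label{eq:bound}
\sum_{x\in\P^1}\ord_x(v)\leq B\qquad\text{for every rational section }v\neq0\text{ of }E.
\end{equation}

Finally, let $\mathbb{D}$ be the diagonalizable group with character group $\Z_p/\Z$. By \eqref{eq:local}, a puncture $s$ gives a homomorphism $\iota_s$ from $\mathbb{D}$ to any algebraic quotient of $\pi_1^{\rs}(X)$. It is well defined up to conjugation, and its weights on a representation are the exponents at $s$ of the associated bundle. The same applies to a puncture at $\infty$.

\begin{Definition}\label{def:spec}
Let $\rho:\pi_1^{\rs}(X)\to G$ be the map onto the monodromy group of $E$. A \emph{rational specialization} is a homomorphism $\rho':\pi_1^{\rs}(X)\to G$ such that:
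\begin{enumerate}
\item $\rho$ and $\rho'$ induce the same map to $G/G^\circ$.
\item For each puncture $s$, the group $\rho'\iota_s(\mathbb{D})$ is finite and lies in a $G^\circ(k)$-conjugate of $\rho\iota_s(\mathbb{D})$.
\end{enumerate}
Here $\iota_s$ takes values in the image of $(\rho,\rho')$; by (a), its choice does not matter. If $\rho'$ has finite image, we call it a \emph{tame specialization}. By \cite[Cor.~1.2]{Kin} it is then given by a continuous homomorphism $\pi_1^{\tame}(X)\to G(k)$.
\end{Definition}

\section{Regular Singular Stratified Bundles with Small Digits}\label{sec:digits}
Let $S\subseteq\F_q$ and $X=\P^1\setminus S$. Fix a $k$-vector space $V$ of dimension $r$, and for each $s\in S$ a partition $r=r_s^++r_s^-$.

\begin{Definition}\label{def:run}\leavevmode
\begin{enumerate}
\item A \emph{state} $\sigma$ is a family of decompositions $V=V_s^+\oplus V_s^-$, for $s\in S$, with $\dim V_s^\pm=r_s^\pm$.
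\item A \emph{digit} is a family of integers $a=(a_s^\pm)$ with
\[\sum_s(r_s^+a_s^++r_s^-a_s^-)=0,\qquad \sum_s\max(|a_s^+|,|a_s^-|)\leq\frac{q-1}{4}.\]
\item Let $M(a,\sigma)\subseteq V\otimes k(z)$ be the vector bundle on $\P^1$ which equals $V\otimes\OO$ on $X$ and is generated at $s$ by $t^{a_s^+}V_s^+\oplus t^{a_s^-}V_s^-$. It has degree $0$. If it is trivial, write $M(a,\sigma)=g\,(V\otimes\OO_{\P^1})$ with $g\in\GL(V\otimes k(z))$ and $g(\infty)=1$. Then $a\cdot\sigma$ is the state formed by the subspaces
\[\bigl(g^{-1}t^{a_s^\pm}V_s^\pm\bigr)\big|_{t=0}\subseteq V.\]
If $M(a,\sigma)$ is not trivial, $a\cdot\sigma$ is undefined.
\item A \emph{run} of a sequence of digits $(a_m)_{m\geq m_0}$ is a sequence of states with $\sigma_m=a_m\cdot\sigma_{m+1}$ for all $m\geq m_0$. We write $g_m$ for the matrix attached to $(a_m,\sigma_{m+1})$.
\end{enumerate}
\end{Definition}

Note that the digits are executed in the order of \emph{decreasing} $m$.

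\begin{Proposition}\label{prop:runs}
Let $(a_m)_{m\geq0}$ be a sequence of digits, and put $\alpha_s^\pm=\sum_m a_{m,s}^\pm q^m\in\Z_p$. Write $\alpha_{<m}$ for the sum of the first $m$ terms of such a series $\alpha$.
\begin{enumerate}
\item Given a run of $(a_m)_{m\geq0}$, the bundles $E_m=V\otimes\OO_m$, with the inclusions $g_m(z_m)^{-1}:E_{m+1}\to E_m$, define a regular singular stratified bundle $E$ on $X$. Its exponents at $s$ are the $\alpha_s^\pm$, with multiplicities $r_s^\pm$. The basis \eqref{eq:local} can be chosen so that, for every $m$, the elements $t^{-\alpha_{s,i,<m}}e_{s,i}$ form a basis of the lattice $V\otimes k[[t_m]]$ in $E_m\otimes k((t_m))$.
\item Conversely, if there is a regular singular stratified bundle on $X$ with these exponents, then $(a_m)_{m\geq m_0}$ has a run for some $m_0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Fix $s$, and regard $a_m$ and $\alpha_{<m}$ as diagonal integer matrices. By the definition of a run, we can choose inductively bases $\mathbf v_m$ of $V\subseteq E_m$, adapted to the decomposition at $s$ in $\sigma_m$, such that in $E\otimes k((t))$
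\[\mathbf v_{m+1}=\mathbf v_m\,u_m\,t_m^{-a_m},\qquad u_m\in1+t_m\mathrm{Mat}_r(k[[t_m]]).\]
Hence $\mathbf v_{m+1}t^{\alpha_{<m+1}}=\mathbf v_mt^{\alpha_{<m}}\cdot t^{-\alpha_{<m}}u_mt^{\alpha_{<m}}$. Two entries of $\alpha_{<m}$ differ by less than $q^m/2$. So the last factor is congruent to $1$ modulo $t^{\lceil q^m/2\rceil}$, and the bases $\mathbf v_mt^{\alpha_{<m}}$ converge to a basis $\mathbf e=(e_i)$. By the same estimate,
\[\mathbf e\,t^{-\alpha_{<m}}=\mathbf v_m\prod_{j\geq m}t^{\alpha_{<m}-\alpha_{<j}}\,u_j\,t^{\alpha_{<j}-\alpha_{<m}}\ \in\ \mathbf v_m\GL_r(k[[t_m]]).\]
Thus $\partial_t^{(j)}$ kills $t^{-\alpha_{i,<m}}e_i$ for $0<j<q^m$. For these $j$ we get $\delta^{(j)}e_i=\binom{\alpha_{i,<m}}{j}e_i=\binom{\alpha_i}{j}e_i$. As $m$ is arbitrary, \eqref{eq:local} holds.

(b) Choose bases \eqref{eq:local} for the representatives $\alpha_s^\pm$; each basis vector then carries a sign. Let $\Lambda_m=\Lambda_m(\alpha_{<m})$. By \eqref{eq:degree}, $q^m\deg\Lambda_m=\deg\Lambda$ for all $m$, so all these degrees are zero. A nonzero section of $\Lambda_m$ vanishing at $\infty$ has total order at least $q^m-q^m/4$ in $\Lambda$. By \eqref{eq:bound} there is none for large $m$, and then $\Lambda_m$ is trivial.

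Identify the fiber of $E$ at $\infty$ with $V$. For large $m$, evaluation at $\infty$ identifies $H^0(\Lambda_m)$ with $V$. The basis $e_{i,m}=t^{-\alpha_{i,<m}}e_i$ splits the fiber of $\Lambda_m$ at $s$ according to the signs, and this defines a state $\sigma_m$. Write $e_{i,m+1}\equiv v_i\bmod t_m^q$ with $v_i\in V=H^0(\Lambda_{m+1})$. We have $e_{i,m}=t_m^{a_{m,i}}e_{i,m+1}$ and $|a_{m,s}^+-a_{m,s}^-|<q$. Therefore $e_{i,m}\equiv t_m^{a_{m,i}}v_i$ modulo $t_m\Lambda_m$. This says that $\Lambda_m=M(a_m,\sigma_{m+1})$ and $\sigma_m=a_m\cdot\sigma_{m+1}$.
\end{proof}

We mostly use digits supported at two points.

\begin{Definition}
Let $s\neq s'$ be points of $S$, let $\nu,\nu'$ be signs with $r_s^\nu+r_{s'}^{\nu'}=r$, and let $1\leq N\leq(q-1)/8$. The \emph{move} $(s^\nu,s'^{\,\nu'};N)$ is the digit with $a_s^{-\nu}=N$, $a_{s'}^{\nu'}=-N$, and all other entries zero.
\end{Definition}

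\begin{Lemma}\label{lem:move}
Put $P=V_s^\nu$, $P'=V_{s'}^{\nu'}$ and $h=(z-s)/(z-s')$. The move $(s^\nu,s'^{\,\nu'};N)$ is defined on a state if and only if $P\cap P'=0$. In this case $g=1_P+h^N1_{P'}$, and the move
\begin{enumerate}
\item keeps $V_s^\nu$ and $V_{s'}^{\nu'}$,
\item replaces $V_s^{-\nu}$ by $P'$ and $V_{s'}^{-\nu'}$ by $P$,
\item applies $g(u)^{-1}=1_P+h(u)^{-N}1_{P'}$ to $V_u^\pm$ for $u\neq s,s'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The bundle $M$ is generated at $s$ by $P+(z-s)^NV$, and at $s'$ by $(z-s')^{-N}P'+V$. If $0\neq v\in P\cap P'$, then $v/(z-s')$ is a section vanishing at $\infty$, so $M$ is not trivial. Otherwise $M=P\otimes\OO\oplus h^NP'\otimes\OO$, and (a)--(c) are read off from Definition \ref{def:run}.
\end{proof}

For the rest of the article, fix a power $q_0\geq20$ of $p$, put $q=q_0^4$, and choose $b\in\F_{q_0^2}\setminus\F_{q_0}$. If $b\in S\subseteq\F_{q_0}\cup\{b\}$, Lemma \ref{lem:move} provides two kinds of operations.

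\begin{itemize}
\item For $s,s'\neq b$, the \emph{rotation} $R(s,s')$ is the move $(s^+,s'^+;q_0-1)$. It overwrites $V_s^-$ and $V_{s'}^-$, and it applies $1_P+\lambda1_{P'}$ to $V_b^\pm$, where $\lambda=h(b)^{1-q_0}$. It changes nothing else. We call $1_P+\lambda1_{P'}$ its \emph{effect}. Since $h(b)\notin\F_{q_0}$, we have $\lambda\neq1$. Since $\lambda^{q_0+1}=1$, repeating the rotation $q_0$ times has the inverse effect.
\item The \emph{exchange} $[s^\nu,s'^{\,\nu'}]$ is the move $(s^\nu,s'^{\,\nu'};q_0^2-1)$. It changes nothing except the two subspaces in Lemma \ref{lem:move}(b).
\end{itemize}

\section{Stratified Bundles and Polynomial Recursions}\label{sec:recursion}
Let $W\neq0$ be a finite dimensional vector space and $V=W_1\oplus W_2\oplus W_3$ the sum of three copies of it. Put $H_i=\bigoplus_{l\neq i}W_l$. For $y\in\End W$ and $i\neq j$, let $e_{ij}(y)\in\GL(V)$ be the elementary matrix with entry $y:W_j\to W_i$. Given $A_1,\dots,A_6\in\End W$, define for $x\in\End W$
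\[\phi(x)=A_1xA_2-A_3x^pA_4,\qquad K(x)=e_{12}(A_5xA_6)\,e_{21}(1).\]

\begin{Proposition}\label{prop:program}
There are a set $S$ with $b\in S\subseteq\F_{q_0}\cup\{b\}$, integers $0<D'<D$, and a sequence of moves $(a_m)_{m\geq0}$ of period $D$, all independent of $W$ and of the $A_i$, with the following property. The moves $a_{D'},\dots,a_{D-1}$ are rotations, and for every sequence $(x_m)_{m\geq0}$ in $\End W$ with $\phi(x_{m+1})=x_m$ there is a run such that
\begin{equation}\label{eq:read}
g_{Dm+D'}(b)^{-1}\cdots g_{Dm+D-1}(b)^{-1}=K(x_m)\qquad(m\geq0).
\end{equation}
\end{Proposition}
\begin{proof}
Besides $b$ we use twenty points of $\F_{q_0}$. Six are called $o_i$ and $o_i'$ for $i=1,2,3$, and we put $V_{o_i}^+=W_i$ and $V_{o_i'}^+=H_i$. To each of the other fourteen points $s$ we assign a pair $(i,j)$, and $V_s^+$ will have the form $e_{ij}(y)H_i$.

Write $\rho_i(\lambda)=1_{W_i}+\lambda1_{H_i}$. The rotations $R(o_i,s)$ and $R(o_i,o_i')$ have the effects
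\[e_{ij}(y)\rho_i(\lambda)e_{ij}(-y)=e_{ij}\bigl((1-\lambda^{-1})y\bigr)\rho_i(\lambda)\qquad\text{and}\qquad\rho_i(\lambda'),\]
where $\lambda,\lambda'\neq1$ depend only on the points. Their commutator is $e_{ij}(\kappa_sy)$, with $\kappa_s=(1-\lambda^{-1})(1-\lambda'^{-1})\neq0$. We say that $s$ \emph{stores} $y$ if $V_s^+=e_{ij}(\kappa_s^{-1}y)H_i$ and $V_s^-=W_i$. In that case a fixed sequence of rotations has the effect $e_{ij}(y)$, and $s$ still stores $y$ afterwards.

Six of the fourteen points store $1$, one for each pair $(i,j)$. The other eight have the pair $(1,2)$. One of them, called $w$, stores a variable $x$. The remaining seven store $A_1,\dots,A_6$ and the scalar $\kappa_w^{-1}$. For distinct $i,j,l$ we have
\[e_{ij}(y)e_{ij}(y')=e_{ij}(y+y'),\qquad[e_{ij}(y),e_{jl}(y')]=e_{il}(yy').\]
So for each noncommutative polynomial $y$ with integer coefficients in the stored elements, there is a sequence of rotations with effect $e_{ij}(y)$ which depends only on $i$, $j$ and the polynomial.

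A \emph{round} consists of the following steps, in the order of execution:
\begin{enumerate}[label=(\arabic*)]
\item a sequence of rotations with effect $K(x)$;
\item a sequence of rotations with effect $e_{12}\bigl(\kappa_w^{-1}(\phi(x)-x)\bigr)K(x)^{-1}$;
\item the exchange $[w^-,b^+]$.
\end{enumerate}
Let $a_{D-1},\dots,a_0$ be its moves, with $a_{D-1},\dots,a_{D'}$ forming step (1), and extend periodically.

Suppose that at the start of a round $w$ stores $x$ and $V_b^\pm=V_w^\pm$. After step (2) we have $V_b^+=e_{12}(\kappa_w^{-1}\phi(x))H_1$ and $V_b^-=V_w^-=W_1$. So step (3) is defined. After it, $w$ stores $\phi(x)$ and again $V_b^\pm=V_w^\pm$.

The spaces $V_{o_i}^-$ and $V_{o'_i}^-$ are never used as $P$ or $P'$. Each is either overwritten in every round or never changed; fix those of the second kind arbitrarily. Then the state at the end of a round depends only on $x$. Hence the rounds with inputs $x_m$ fit together to a run, and \eqref{eq:read} is the effect of step (1).
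\end{proof}

It is essential that $D$ does not depend on $W$, because we now choose $W$ in terms of $Q:=q^D$.

\begin{Lemma}\label{lem:lech}
Let $c\in k^\times$. There are $W$, endomorphisms $A_i$, and a sequence $(x_m)$ with $\phi(x_{m+1})=x_m$, all defined over $\F_p(c)$, such that $c^{Q^m}$ is an eigenvalue of $K(x_m)$ whenever $m$ is a power of $p$.
\end{Lemma}
\begin{proof}
Write $Q=p^{n-1}$. Let $J$ be the permutation matrix of the cycle $(1\,2\cdots n)$, and let $J_0$ be obtained from $J$ by replacing the last column by zero. Over the polynomial ring $\F_p[\tau]$ put $\Phi=(1-\tau J_0)J^{-1}$. Then
\[\Phi^{-1}=\sum_{i=0}^{n-1}\tau^iJJ_0^i,\qquad\tr\Phi^{-1}=\tau^{n-1}.\]
Over a commutative $\F_p$-algebra one has $\tr(M^p)=(\tr M)^p$. So $\tr\Phi^{-m}=\tau^{(n-1)m}$ when $m$ is a power of $p$.

Let $\tau$ act on $k$ by $p$-th powers. Then $\Phi$ acts on $\mathrm{Mat}_n(k)$ by
\[\Phi Z=J^{-1}Z-J_0J^{-1}Z^{(p)},\]
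where $Z^{(p)}$ is the entrywise power. Put $\theta=c+c^{-1}-2$ and $Z_m=\Phi^{-m}(\theta\cdot1)$. If $m$ is a power of $p$, then $\tr Z_m=(\tr\Phi^{-m})(\theta)=\theta^{Q^m}$.

Take $W=k^n\otimes k^n$, and encode a matrix $Z$ as the diagonal endomorphism $x$ of $W$ with entries $Z_{ij}$. Put $A_1=J^{-1}\otimes1$ and $A_3=J_0J^{-1}\otimes1$, and let $A_2$ and $A_4$ be their transposes. These are partial permutation matrices, so $\phi(x)$ encodes $\Phi Z$. Let $A_6$ have first column $\sum_i e_i\otimes e_i$ and all other columns zero, and let $A_5$ be its transpose. Then $A_5xA_6=\mathrm{diag}(\tr Z,0,\dots,0)$. Hence the roots of $T^2-(2+\tr Z)T+1$ are eigenvalues of $K(x)$. Let $x_m$ encode $Z_m$. If $m$ is a power of $p$, these roots are $c^{\pm Q^m}$.
\end{proof}

\section{Cohomology on Coverings of a Projective Curve}\label{sec:main}
We now prove Theorem \ref{thm:main}. Let $c,c'\in k$ be algebraically independent, and let $k_0\subseteq k$ be the algebraic closure of $\F_p(c)$. Lemma \ref{lem:lech} and Propositions \ref{prop:program} and \ref{prop:runs} give a regular singular stratified bundle $E$ on $\P^1\setminus S$, defined over $k_0$. Its exponents are the rational numbers
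\begin{equation}\label{eq:exp}
\alpha_s^\pm=-\frac{1}{Q-1}\sum_{j<D}a_{j,s}^\pm q^j.
\end{equation}
Let $C$ be the projective curve with function field given by $y_0^{Q-1}=\prod_{s\in S}(z-s)$. It is defined over $\Fbar$. The pullback of $E$ extends to a stratified bundle $\mathcal{E}$ on $C$, defined over $k_0$: above $s$ it has the horizontal basis $t^{-\alpha_{s,i}}e_{s,i}$.

The inclusion $E_{D(m+1)}\to E_{Dm}$ is $G_m(z_{Dm})$, where
\[G_m(z)=g_{Dm}(z)^{-1}\,g_{Dm+1}(z^q)^{-1}\cdots g_{Dm+D-1}(z^{q^{D-1}})^{-1}.\]
Let $s_j$ be the first point of the move $a_j$, and $N_j$ its integer. Put
\[\Delta(z)=\prod_{j<D}(z^{q^j}-s_j)^{N_j},\qquad d=\deg\Delta\leq\frac{Q-1}{8}.\]
By Lemma \ref{lem:move}, $(z-s_j)^{N_j}g_{Dm+j}^{-1}$ is a polynomial of degree $N_j$ with leading coefficient $1\in\End V$. So $\Delta G_m$ is a polynomial of degree $d$ with leading coefficient $1$.

\begin{Lemma}\label{lem:eta}
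There is a polynomial $\eta_\xi(z)\in\Fbar[\xi,z]$, monic of degree $Q$ in $z$, such that:
\begin{enumerate}
\item For transcendental $\xi\in k$, the roots of $\eta_\xi$ are simple and lie outside $S$.
\item Let $\eta_\xi^{(m)}$ be obtained by raising the coefficients of $\eta_\xi\in k[z]$ to the power $Q^m$. Then the coefficient of $z^{Q-1}$ in $\eta_\xi^{(m)}\Delta G_m$ is $K(x_m)-\xi^{Q^m}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $\bigotimes_jf_j\mapsto\prod_jf_j(z^{q^j})$ identifies the $D$-th tensor power of the space of polynomials of degree $<q$ with the space of polynomials of degree $<Q$. On the latter define a linear form $\Theta=\bigotimes_j\Theta_j$ as follows. For $j<D'$, $\Theta_j(f)$ is the coefficient of $z^{N_j}$ in $f$. For $j\geq D'$, $\Theta_j(f)=f(b)/(b-s_j)^{N_j}$. Then $\Theta$ is defined over $\F_q$, and $\Theta(\Delta G_m)=K(x_m)$ by \eqref{eq:read}. Put
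\[\eta_\xi=z^Q+\sum_{i=0}^d\Theta(z^i)z^{Q-1-i}-\xi z^{Q-1-d}+z+\gamma,\qquad\gamma\in\Fbar.\]
The terms $z^Q$, $z$ and $\gamma$ do not contribute to the coefficient in (b), so (b) holds. The derivative of $\eta_c$ is nonzero and independent of $\gamma$. Hence (a) holds for $\xi=c$ and all but finitely many $\gamma$. It then holds for all transcendental $\xi$.
\end{proof}

Let $U\subseteq\mathbb{A}^1_{\Fbar}$ be the open set over which the roots of $\eta_\xi$ are simple and outside $S$. For $\xi\in U(k)$ let $f_\xi:Y_\xi\to C$ be the covering obtained by adjoining a root of
\[y^{Q-1}=\Delta\eta_\xi.\]
It is cyclic of degree $Q-1$ and totally ramified above the roots of $\eta_\xi$. Since the coverings are tame and their branch points stay distinct, the $Y_\xi$ form a smooth projective family over $U$.

The Galois group $\Gamma=\mu_{Q-1}^2$ of $Y_\xi\to\P^1$ acts on the inverse system
\[H_m(\xi)=H^1\bigl((Y_\xi)_{Dm},(f_\xi^*\mathcal{E})_{Dm}\bigr).\]
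For a character $\psi$ of $\Gamma$, put $h_\psi(\xi)=\dim\varprojlim_mH_m(\xi)^\psi$. By Lemma \ref{lem:ext},
\begin{equation}\label{eq:sum}
\dim\Ext^1(\OO,f_\xi^*\mathcal{E})=\sum_\psi h_\psi(\xi).
\end{equation}

\begin{Lemma}\label{lem:semicont}
For every $\psi$ we have $h_\psi(c)\leq h_\psi(c')<\infty$.
\end{Lemma}
\begin{proof}
A line subbundle of $\mathcal{E}_m$ of positive degree gives one of $\mathcal{E}$ of degree at least $q^m$. So there is none for large $m$. The sheaf $f_{\xi*}\OO$ is the direct sum of $\OO_C$ and line bundles of negative degree, because $f_\xi$ is cyclic and has a totally ramified point. The same holds for the Frobenius twists of $f_\xi$. Hence for large $m$ we have $H^0((f_\xi^*\mathcal{E})_{Dm})=H^0(\mathcal{E}_{Dm})$, whose dimension is bounded and does not depend on $\xi$.

By cohomology and base change, for large $m$ the spaces $H_m(\xi)^\psi$ are the fibers of vector bundles on $U_{k_0}$. Their ranks are bounded by Riemann--Roch, as the $\mathcal{E}_m$ have degree $0$. The transition maps are induced by the relative Frobenius, so they are maps of vector bundles. Since $c'$ lies over the generic point of $U_{k_0}$, their ranks at $c'$ are at least their ranks at $c$. We conclude by the formula
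\[h_\psi(\xi)=\lim_{m\to\infty}\ \inf_{m'\geq m}\rank\bigl(H_{m'}(\xi)^\psi\to H_m(\xi)^\psi\bigr).\qedhere\]
\end{proof}

\begin{Lemma}[Main Lemma]\label{lem:hassewitt}
Let $\psi_0$ be the character by which $\Gamma$ acts on $y$. There are isomorphisms $H_m(\xi)^{\psi_0}\cong V$ under which the map $H_{m+1}(\xi)^{\psi_0}\to H_m(\xi)^{\psi_0}$ is $K(x_m)-\xi^{Q^m}$.
\end{Lemma}
\begin{proof}
Put $\zeta=z^{Q^m}$. The rational sections of $(f_\xi^*\mathcal{E})_{Dm}$ on which $\Gamma$ acts by $\psi_0$ are the $y^{Q^m}v$ with $v\in V\otimes k(\zeta)$. We determine when such a section is regular, measuring orders on $\P^1_{Dm}$.

At $s\in S$, write $v=\sum_iv_i\,t^{-\alpha_{i,<Dm}}e_i$, using the basis of Proposition \ref{prop:runs}(a). By periodicity $\alpha_i-\alpha_{i,<Dm}=Q^m\alpha_i$. Comparing with the horizontal basis $t^{-\alpha_i}e_i$, we see that the section is regular above $s$ if and only if
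\[\ord(v_i)+\frac{\ord_s\Delta}{Q-1}+\alpha_i\geq0\qquad\text{for all }i.\]
By \eqref{eq:exp} and the definition of a move, each $a_j$ contributes $0$ or $N_jq^j$ to $\ord_s\Delta+(Q-1)\alpha_i$. So this integer lies in $[0,d]$, and the condition says that $v$ is regular at $s$.

At the other finite points $\Delta\eta_\xi$ has order $0$ or $1$, and the condition is again that $v$ be regular. Finally $Q-1<\deg\Delta\eta_\xi\leq2(Q-1)$, so the condition at $\infty$ is $\ord_\infty v\geq2$. Thus
\[H_m(\xi)^{\psi_0}=H^1\bigl(\P^1_{Dm},V\otimes\OO(-2\infty)\bigr)=V\otimes\frac{k[\zeta,\zeta^{-1}]}{k[\zeta]+\zeta^{-2}k[\zeta^{-1}]}=V\zeta^{-1}.\]
We have $y^{Q^{m+1}}=y^{Q^m}\eta_\xi^{(m)}(\zeta)\Delta(\zeta)$. So for $v\in V$ the transition map sends the class $v\zeta^{-Q}\in H_{m+1}(\xi)^{\psi_0}$ to the class of $(\eta_\xi^{(m)}\Delta G_m)(\zeta)\,v\zeta^{-Q}$. Now apply Lemma \ref{lem:eta}(b).
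\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Y=Y_c$ and $Y'=Y_{c'}$. The eigenvalues of the $K(x_m)$ lie in $k_0$, so all the maps $K(x_m)-c'^{\,Q^m}$ are invertible. By Lemma \ref{lem:lech}, infinitely many of the maps $K(x_m)-c^{Q^m}$ are singular. Lemma \ref{lem:hassewitt} gives
\[h_{\psi_0}(c)<\dim V=h_{\psi_0}(c').\]
Together with \eqref{eq:sum} and Lemma \ref{lem:semicont}, this proves (b).

For (a), write $C=C_0\otimes_{\Fbar}k$, and choose an automorphism $\varsigma$ of $k$ over $\Fbar$ with $\varsigma(c)=c'$. Then $Y'=Y\otimes_{k,\varsigma}k$, compatibly with the morphisms to $C_0$. Choose a base point of $Y$ above an $\Fbar$-point of $C_0$, and take its conjugate as the base point of $Y'$. Base change along $\varsigma$ is an equivalence between the finite \'etale coverings of $Y$ and of $Y'$. It is compatible with the fiber functors and with pullback from $C_0$. So it gives an isomorphism $\pi_1^{\et}(Y)\cong\pi_1^{\et}(Y')$ over $\pi_1^{\et}(C_0)$. Finally $\pi_1^{\et}(C)=\pi_1^{\et}(C_0)$, because $C_0$ is proper \cite[Exp.~X, Cor.~1.8]{SGA1}.
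\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nofunctor}]
Such a functor would turn Theorem \ref{thm:main}(a) into an isomorphism $\pi_1^{\strat}(Y)\cong\pi_1^{\strat}(Y')$ over $\pi_1^{\strat}(C)$. The resulting $k$-linear equivalence of categories would send $\OO_Y$ to $\OO_{Y'}$ and $f^*\mathcal{E}$ to $f'^*\mathcal{E}$. This contradicts (b).
\end{proof}

\section{Regular Singularities without Tame Approximation}\label{sec:malcev}
In this section $p\neq2$ and $k\neq\Fbar$. We prove Theorem \ref{thm:malcev} in a stronger form.

\begin{Theorem}\label{thm:rational}
There is a regular singular stratified bundle on $\P^1\setminus\{0,1,\infty\}$, with monodromy group $G$, and a surjective character $\chi:G\to\mathbb{G}_m$, such that $\chi\rho'=1$ for every rational specialization $\rho'$.
\end{Theorem}

We now put $D=2q_0+1$, $Q=q^D$ and $\epsilon=\sum_{m\geq0}Q^m=1/(1-Q)$. We fix distinct points $s_1,s_2,s_3,s_4,o\in\F_{q_0}^\times$. All states have $V=k^2$ and $r_s^\pm=1$. We use the following observation:
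\begin{equation}\label{eq:unique}
\text{if }\textstyle\sum_md_mQ^m\in\Z\text{ and all }|d_m|\leq Q-2,\text{ then }d_m=0\text{ for large }m.
\end{equation}
Indeed, the difference between the sum and its $m$-th partial sum is divisible by $Q^m$, and for large $m$ its absolute value is less than $Q^m$.

The first lemma lets us restrict the digits of an exponent.

\begin{Lemma}\label{lem:triangle}
For $\gamma\in\Z_p$, consider regular singular stratified bundles of rank $2$ on $\P^1\setminus\{s_1,s_2,s_3\}$ with exponents $(0,\epsilon)$, $(0,\epsilon)$ and $(-\epsilon-\gamma,-\epsilon+\gamma)$ at the three points.
\begin{enumerate}
\item If $\gamma=\sum d_mQ^m$ with $d_m\in\{0,1\}$, such a bundle exists.
\item If such a bundle exists, then $\gamma\equiv\sum d_mQ^m\bmod\Z$ with $d_m\in\{-1,0,1\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We apply Sections \ref{sec:prelim} and \ref{sec:digits} with $Q$ in place of $q$.

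(a) The digits are $(0,1),(0,1),(-1-d,-1+d)$ with $d\in\{0,1\}$. We claim that they are defined on every state whose three lines $V_{s_i}^+$ are distinct, and that the new lines are again distinct. This statement does not depend on the coordinate. So we may place the points at $0,1,\infty$, with lines spanned by $(0,1)$, $(1,1)$, $(1,0)$.

For $d=0$, the bundle $M$ has the basis $v=(0,z-1)$, $v'=(z,z)$. The new lines in $H^0(M)$ are spanned by $v$, $v'$ and $v'-v$. For $d=1$, it has the basis $v=(z(z-1),0)$, $v'=(z,1)$. The new lines are spanned by $v'+v$, $v'-v$ and $v$. As $p\neq2$, the claim follows.

There are only finitely many states defined over $\F_Q$. So the claim and K\H{o}nig's lemma give a run, and Proposition \ref{prop:runs}(a) applies.

(b) Put $\epsilon_m=(Q^m-1)/(Q-1)$, and choose integers $\gamma_m\equiv\gamma\bmod Q^m$ with $|\gamma_m|\leq Q^m/2$. Let $n$ consist of $(0,\epsilon_m)$, $(0,\epsilon_m)$ and $(-\epsilon_m-\gamma_m,-\epsilon_m+\gamma_m)$. By \eqref{eq:degree}, $\Lambda_m(n)$ has degree $0$, so it has two independent sections. Hence it has a section $v\neq0$ whose component at $s_3$ along the basis vector with the larger $n_{s_3,i}$ vanishes. Then $\ord_{s_3}v\geq\epsilon_m+|\gamma_m|$, while $\ord_{s_1}v$ and $\ord_{s_2}v$ are at least $-\epsilon_m$. By \eqref{eq:bound}, $|\gamma_m|\leq\epsilon_m+B$. So the integers $d_m=(\gamma_{m+1}-\gamma_m)/Q^m$ satisfy $|d_m|<2$ for large $m$.
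\end{proof}

Next we construct a counter on $S=\{s_1,s_2,s_3,s_4,o,b\}$. Let $\mathsf U$ be the rotation $R(s_1,s_2)$ followed by $R(s_3,s_4)$. Let $\overline{\mathsf U}$ be $q_0$ copies of $R(s_3,s_4)$ followed by $q_0$ copies of $R(s_1,s_2)$. Consider also the exchanges $\mathsf T=[b^+,o^+]$ and $\mathsf Z=[b^-,o^+]$. None of these operations changes the lines $V_{s_i}^+$ or the line $L:=V_o^+$. So along any run:
\begin{itemize}
\item $\mathsf U$ has a constant effect $u\in\GL_2(k)$, and $\overline{\mathsf U}$ has the effect $u^{-1}$;
\item $\mathsf T$ is defined if and only if $V_b^+\neq L$; it keeps $V_b^+$ and sets $V_b^-=L$;
\item $\mathsf Z$ is defined if and only if $V_b^-\neq L$; it keeps $V_b^-$ and sets $V_b^+=L$.
\end{itemize}
To each of four \emph{letters} we attach a sequence of digits, listed in the order of execution and padded with zero digits to length $D$:
\[00:\ \mathsf U,\qquad01:\ \mathsf T,\qquad11:\ \overline{\mathsf U},\mathsf T,\qquad10:\ \mathsf U,\mathsf Z.\]
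Let $\beta=(\beta_m)_{m\geq0}$ be a binary sequence. Let $a(\beta)$ be the sequence of digits which has the letter $\beta_{m+1}\beta_m$ in the positions $Dm+D-1,\dots,Dm$. For each letter $\ell$ put
\[\alpha_\ell(\beta)=\sum_{m:\ \beta_{m+1}\beta_m=\ell}Q^m.\]
The exponents attached to $a(\beta)$ are $\Z$-linear combinations of the $\alpha_\ell(\beta)$, with coefficients independent of $\beta$. The same is true for $a(1-\beta)$. Moreover
\begin{equation}\label{eq:relations}
\sum_\ell\alpha_\ell\equiv\epsilon,\qquad\alpha_{00}+\alpha_{10}\equiv Q(\alpha_{00}+\alpha_{01})\pmod\Z.
\end{equation}
A \emph{block} of $\beta$ is a maximal interval on which $\beta$ is constant. We order the blocks by increasing $m$.

\begin{Lemma}\label{lem:counter}
Suppose that $\beta$ has infinitely many blocks.
\begin{enumerate}
\item If the block lengths are strictly increasing, then $a(\beta)$ and $a(1-\beta)$ have runs with $m_0=0$.
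\item If both have runs for some $m_0$, then the block lengths are eventually strictly increasing.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider a block of $j$ ones and the next block, which consists of $i$ zeros. In the order of execution they give the letters
\[10,\quad(00)^{i-1},\quad01,\quad(11)^{j-1}.\]
After the first letter, $V_b^+=L$. The test $\mathsf T$ is then applied with $V_b^+$ equal to $u^{i-1}L,u^{i-2}L,\dots,u^{i-j}L$ in turn. So a run can exist only if $j<i$. Applying this to $\beta$ and to $1-\beta$ gives (b).

For (a), write $u=(1+(\lambda_2-1)\pi_2)(1+(\lambda_1-1)\pi_1)$. Here $\lambda_1,\lambda_2\in\F_q\setminus\{0,1\}$, and the rank one projectors $\pi_1,\pi_2$ can be chosen freely through the lines $V_{s_i}^+$. Choose them with $\tr(\pi_2\pi_1)$ transcendental. Then $\tr u$ is transcendental and $\det u$ is algebraic, so the ratio of the eigenvalues of $u$ is not a root of unity. Choose $L$ not to be an eigenline. Then $u^lL\neq L$ for all $l\neq0$, and all the tests succeed.

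Each $\mathsf Z$ is preceded by $\mathsf T$ and $\mathsf U$. So it is applied with $V_b^-=uL$, and it is defined. The state after it is always the same, so the stretches between successive letters $10$ fit together to a run. The same argument applies to $1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $\beta$ have block lengths $1,2,3,\dots$, and put $\alpha_\ell=\alpha_\ell(\beta)$. By Lemma \ref{lem:counter}(a) and Proposition \ref{prop:runs}(a), the sequences $a(\beta)$ and $a(1-\beta)$ give regular singular bundles $F_1$ and $F_2$. Lemma \ref{lem:triangle}(a), applied to the eight numbers $\alpha_\ell$ and $\epsilon-\alpha_\ell$, gives bundles $F_3,\dots,F_{10}$.

Put $n=q_0^2-1$, so that $S\subseteq\mu_n$. Restrict the $F_j$ to $X=\mathbb{G}_m\setminus\mu_n$, and let $f:X\to\P^1\setminus\{0,1,\infty\}$ be the tame covering $z\mapsto z^n$. For $\alpha\in\Z_p/\Z$ let $\mathcal{L}(\alpha)$ be the stratified line bundle with exponents $0,\alpha,-\alpha$ at $0,1,\infty$. Since $f$ is tame,
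\[E=f_*\OO_X\oplus\bigoplus_jf_*F_j\oplus\bigoplus_\ell\mathcal{L}(\alpha_\ell)\]
is regular singular \cite[\S3]{Kin}. Let $\rho$ and $G$ be as in Definition \ref{def:spec}, and let $\chi$ be the character of $\mathcal{L}(\alpha_{10})$.

A torsion element of $\Z_p/\Z$ is killed by some $Q^e-1$. If it has an expansion with digits $0$ and $1$, these digits are therefore eventually periodic, by \eqref{eq:unique}. The digits of $\alpha_{10}$ are not, so $\chi$ has infinite order and is surjective.

Let $\rho'$ be a rational specialization, and let $\Psi$ be the tensor functor which it defines on $\langle E\rangle_\otimes$. We show in three steps that $\chi\rho'=1$.

\emph{Step 1: the new exponents.} Let $A\subseteq\Z_p/\Z$ be the character group of $\rho\iota_1(\mathbb{D})$. By Definition \ref{def:spec}(b) there is a homomorphism $\lambda:A\to\Z_p/\Z$ with finite image such that, up to conjugation by $G^\circ(k)$, $\rho'\iota_1$ acts with weight $\lambda(\alpha)$ wherever $\rho\iota_1$ acts with weight $\alpha$. By Definition \ref{def:spec}(a), $\Psi$ is the identity on objects with finite monodromy. In particular it fixes $\mathcal{L}(\epsilon)$, so $\lambda(\epsilon)=\epsilon$, and it fixes the algebra $f_*\OO_X$.

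Hence $\Psi(f_*F_j)$ is an $f_*\OO_X$-module, and so has the form $f_*F_j'$. The bundle $F_j'$ is a summand of $f^*f_*F_j'$, so it is regular singular. The primitive idempotents in the fiber of $f_*\OO_X$ correspond to the points $s\in\mu_n$. The exponents of $F_j$ at $s$ are the weights of $\rho\iota_1$ on the summand cut out by the idempotent of $s$, and likewise for $F_j'$ and $\rho'\iota_1$. Since $G^\circ$ fixes the idempotents, the exponents of $F_j'$ at $s$ are the images under $\lambda$ of those of $F_j$.

At $0$ and $\infty$ the exponents of $f_*F_j$ are killed by $n$. By Definition \ref{def:spec}(b) so are those of $f_*F_j'$, and therefore $F_j'$ has exponents zero there. Thus $F_j'$ extends to the curve on which $F_j$ was originally defined.

\emph{Step 2: the new binary sequence.} Put $\alpha_\ell'=\lambda(\alpha_\ell)$. By Lemma \ref{lem:triangle}(b), applied to $F_3',\dots,F_{10}'$, both $\alpha_\ell'$ and $\epsilon-\alpha_\ell'$ have expansions with digits in $\{-1,0,1\}$. By \eqref{eq:unique} these digits eventually add up to $1$. So $\alpha_\ell'$ has an expansion with digits $0$ and $1$.

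The $\alpha_\ell'$ satisfy \eqref{eq:relations}. By \eqref{eq:unique}, the first relation says that for large $m$ exactly one letter $\ell_m$ has the digit $1$ in position $m$. The second says that for large $m$ the last symbol of $\ell_m$ is the first symbol of $\ell_{m-1}$. Hence $\alpha_\ell'=\alpha_\ell(\beta')$ in $\Z_p/\Z$ for a binary sequence $\beta'$. As $\lambda$ has finite image, $\beta'$ is eventually periodic.

\emph{Step 3: the counters.} The bundles $F_1'$ and $F_2'$ have the exponents attached to $a(\beta')$ and $a(1-\beta')$. By Proposition \ref{prop:runs}(b), both sequences have runs for some $m_0$. The finite blocks of an eventually periodic sequence have bounded length. So by Lemma \ref{lem:counter}(b), $\beta'$ is eventually constant, and $\alpha_{10}'=0$. The line bundle $\Psi(\mathcal{L}(\alpha_{10}))$ thus has exponent zero at $1$. It also has exponent zero at $0$, by Definition \ref{def:spec}(b), and hence at $\infty$. It extends to $\P^1$ and is therefore trivial. This means that $\chi\rho'=1$.
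\end{proof}

\end{document}
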